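\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\title{How Many Firms Can a Price Cycle Support?\\Edgeworth Cycles Beyond Duopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sellers in an Edgeworth cycle undercut one another in small steps, fall to marginal cost, and then restore a high price. Maskin and Tirole (1988) proved that such cycles are Markov perfect equilibria of a duopoly with alternating moves. Beyond two firms, the evidence has been numerical. We prove that cycles exist for every number of firms and every discount factor once the price grid is fine enough, and we give an explicit sufficient condition for coarse grids. For patient firms the answer is exact. Apart from one borderline case, which we also resolve, a symmetric undercutting equilibrium exists if and only if the number of price steps between cost and the monopoly price exceeds the number of firms. With three or more firms and a fine grid, every such equilibrium has false starts: a firm raises its price and its rivals do not all follow. As the grid becomes fine, the long-run distribution of the market price converges to a uniform distribution. For a given duration of price commitments, this limit does not depend on the number of firms.
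\end{abstract}

\medskip
\noindent\textit{Keywords}: Edgeworth cycles; Markov perfect equilibrium; dynamic oligopoly; war of attrition; tick size.

\section{Introduction}

A driver who passes the same gasoline stations each morning may see their prices fall a little every day for a week. Then one station raises its price sharply, the others follow, and the decline begins again. This pattern has been documented in the United States, Canada, Australia, and Germany \citep{castanias,noel2007,wang,holt}. It also appears when pricing algorithms learn to compete \citep{klein}.

The standard explanation is due to \citet{mt}. Two firms take turns choosing prices on a grid. Each undercuts its rival until the margin is small, and then one drops its price to cost. A war of attrition follows, because the firm that raises its price will be undercut at once. For a strictly concave profit function, Maskin and Tirole prove that this behavior is a Markov perfect equilibrium if the grid is sufficiently fine and the discount factor is near one.

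Most markets in which cycles are observed have more than two sellers. The extra sellers change the problem. One price increase no longer lifts the market price: several firms must raise their prices in succession, and any of them can undo the attempt. A firm can also stand aside while others compete, or wait for a rival's low price to expire. Its decision may then depend on every rival's price and on the age of that price. Do cycles remain an equilibrium? How many firms can they support, and what happens to margins as firms are added?

We answer these questions in the Maskin--Tirole game with $n$ firms moving in rotation. We study symmetric equilibria in which a firm always undercuts the lowest rival price when that price exceeds cost, and the size of the cut depends on that price alone. We call them Edgeworth equilibria. Neither the timing nor the size of price increases is restricted.

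The first step is a property of the war of attrition. While the market price equals cost, every firm has the same value when its turn comes, however many rivals have already raised their prices. The future after a price war is therefore summarized by a single number. Given that number, the undercutting phase is a one-dimensional recursion. The number is in turn fixed by the indifference of the last firm to raise its price. Earlier raisers obtain better places in the next round of undercutting, and the risk of a failed attempt offsets this advantage exactly.

Let $M$ be the number of price steps, or ticks, between cost and the monopoly price. We construct an Edgeworth equilibrium whenever $M>n$ and the discount factor satisfies an explicit bound. The bound tends to zero as the grid becomes fine. If $M<n$ and the monopoly price is unique, there is no Edgeworth equilibrium at any discount factor. One inequality decides the case $M=n$ for patient firms.

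We then derive properties shared by all Edgeworth equilibria. With three or more firms and a fine grid, each price increase except the last in an attempt can end in failure. Average industry profit has an explicit lower bound on every grid. When the tick is small relative to $1/n$, the market price is approximately uniform on an interval that ends at the monopoly price. The interval depends on how long prices are fixed, but not on how many firms compete.

\paragraph{Related literature.}
The game and the pattern of undercutting, a fall to cost, and randomized restoration come from \citet{mt}, who build on \citet{edgeworth}. Our strategies have this pattern. \citet{eckert} studies the duopoly with unequal shares at tied prices, and \citet{doyle} extend the model in order to test its predictions on station-level data.

The closest work is \citet{noel2008}. He computes Markov perfect equilibria with fluctuating costs, differentiated products, capacity constraints, and three firms. His triopoly cycles display delayed starts and false starts, and we take the latter term from him. To our knowledge, the existence of Edgeworth cycles in this game has not been proved for any $n\geq3$. General theorems for finite stochastic games, such as \citet{fink}, provide a stationary equilibrium but do not show that it cycles. We prove existence for every $n$ at constant cost, derive the probabilities of false starts, and determine how many patient firms a given grid can support. The proofs use only Brouwer's theorem, the one-shot deviation principle, and elementary facts about finite Markov chains.

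Section~\ref{sec:model} presents the game and reduces its equilibrium conditions to one dimension. Section~\ref{sec:existence} gives the existence and nonexistence results. Section~\ref{sec:outcomes} studies false starts and profits, and Section~\ref{sec:implications} discusses implications. All proofs are in the appendix.

\section{Model and equilibrium}\label{sec:model}

\subsection{Prices, profits, and timing}

There are $n\geq2$ firms selling a homogeneous good at marginal cost $c$. The feasible prices are $c+pk$, where $k>0$ is the tick and $p\in\{-B,\dots,T\}$ for integers $B\geq0$ and $T$. We refer to $p$ itself as the price, so price $0$ means marginal cost.

The market price is the lowest price in force. If it equals $p$, the firms charging it divide the industry profit $\pi_p$ equally, and the others earn nothing. We assume $\pi_p\leq0$ for $p<0$ and, for some $M$ with $1\leq M\leq T-2$,
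\begin{equation}\label{eq:assumption}
\begin{gathered}
0=\pi_0<\pi_1<\dots<\pi_M,\qquad \pi_M\geq\pi_{M+1}\geq\dots\geq\pi_T\geq0,\\
\pi_p-\pi_{p-1}\ \text{is nonincreasing on }1\leq p\leq M.
\end{gathered}
\end{equation}
Thus $M$ is a monopoly price. Concavity is needed only below it.

Time is discrete. Firm $i$ chooses a price in each period $t\equiv i\pmod n$, and that price stays in force for $n$ periods. Firms discount by $\delta\in(0,1)$ per period. Write $\beta=\delta^n$ for the discount factor between two moves of the same firm. Holding $\beta$ fixed as $n$ varies holds fixed the calendar duration of a price commitment.

The mover's state is the list $x=(x_1,\dots,x_{n-1})$ of its rivals' prices, newest first. A Markov strategy assigns a lottery over prices to each state. A symmetric Markov perfect equilibrium is a Markov strategy that is optimal at every state when all rivals use it.

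For statements about \emph{fine grids}, we set $\pi_p=\Pi(c+pk)$ for $p\geq0$. Here $\Pi$ is a fixed, nonnegative, twice continuously differentiable function on $[c,\bar p]$, with $\Pi(c)=0$, $\Pi''<0$, and an interior maximizer $p^m$. We put $\Pi^m=\Pi(p^m)$ and $T=\lfloor(\bar p-c)/k\rfloor$. Assumption~\eqref{eq:assumption} holds for all small $k$, with $M$ the lowest maximizer on the grid.

\subsection{Edgeworth equilibria}

\begin{definition}\label{def:edgeworth}
An \emph{Edgeworth equilibrium} is a symmetric Markov perfect equilibrium with two properties.
\begin{enumerate}[label=(\roman*)]
\item If the lowest rival price is $m\geq1$, the mover draws its price from a lottery $\sigma(\cdot\mid m)$ on $\{0,\dots,m-1\}$ that depends only on $m$.
\item If the lowest rival price is $0$, the mover does not price below cost, and its choice depends only on the prices posted since the most recent $0$.
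\end{enumerate}
\end{definition}

The prices ignored in (ii) cannot affect profits, because they expire before the most recent $0$ does. The definition does not assume that prices ever rise. Corollary~\ref{cor:cycle} shows that they must.

We call a state in case (i) the \emph{high state} $m$, and a state in case (ii) a \emph{floor state}. An \emph{attempt} to restore prices begins whenever a firm posts $0$. The $j$th \emph{raise} is a positive price posted $j$ periods later, with no $0$ in between. The attempt \emph{succeeds} if all $n-1$ rivals raise. The firm that posted $0$ then moves at a high state, which we call the \emph{restart state}. The ensuing sequence of price cuts is a \emph{descent}. A \emph{false start} is an attempt that fails after at least one raise.

\subsection{The value of moving at cost}

Set $\sigma(0\mid0)=1$. For a function $f$ on $\{0,\dots,T\}$, write $(\sigma f)(m)=\sum_p\sigma(p\mid m)f(p)$, and let $\sigma^j$ denote $j$ applications of this operator. Given a number $w$, we say that $(\sigma,u)$ solves the \emph{undercutting problem} if $u(0)=U(0)=0$ and
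\begin{equation}\label{eq:system}
\begin{gathered}
U(p)=\pi_p-w+\beta(\sigma^{n-1}u)(p)\qquad(1\leq p\leq T),\\
u(m)=\max_{0\leq p<m}U(p)\qquad(1\leq m\leq T),
\end{gathered}
\end{equation}
with $\sigma(\cdot\mid m)$ supported on the maximizers in the second line. In this problem a firm pays $w$ for each turn at which it sells above cost. The quantity $U(p)$ is its net gain from posting $p$, and $u(m)$ is its net gain from moving at $m$. Note that $u$ is nonnegative and nondecreasing.

\begin{lemma}[Equal values at the floor]\label{lem:floor}
In every Edgeworth equilibrium there is a number $w$ such that the mover's value is $W=w/(1-\beta)$ at every floor state. Its value at the high state $m$ is $W+u(m)$, where $(\sigma,u)$ solves~\eqref{eq:system}. Moreover,
\begin{equation}\label{eq:necessary}
w\geq\frac{\pi_1}{2},\qquad \beta(\sigma^{n-1}u)(m)\leq w\quad\text{for all }m.
\end{equation}
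Conditional on a posting of $0$ (the case $j=0$), or on any $j$th raise made with positive probability at a floor state,
\begin{equation}\label{eq:indifference}
\beta\,\E\big[(\sigma^ju)(m)\,\mathbf 1\{\text{the attempt succeeds}\}\big]=w,
\end{equation}
where $m$ is the restart state.
\end{lemma}

Any firm can post $0$ and claim first place in the next descent. This option is worth $W$. A firm that makes the $j$th raise accepts place $j+1$ instead. If some raiser gained from doing so, the firm before it would gain as well, since it holds a better place in the same attempt. The proof makes this comparison precise and shows that no raiser can gain. The bound $w\geq\pi_1/2$ says that a firm would rather post $0$ than share the market one tick above cost.

\subsection{The undercutting phase}

Fix $w\in[0,\pi_M)$, and let $L\in\{1,\dots,M\}$ be the lowest price with $\pi_L>w$. For integers $p\leq T$, define
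\begin{equation}\label{eq:F}
g_p=\begin{cases}\pi_p-w,&p\geq L,\\0,&p<L,\end{cases}
\qquad F(p)=\sum_{i\geq0}\beta^ig_{p-in},\qquad D(p)=F(p)-F(p-1).
\end{equation}
For $p\geq L$, $F(p)$ is the net gain from posting $p$ when all later cuts down to $L$ are one tick. We have $F(p)=0$ for $p<L$ and $D(p)>0$ for $L\leq p\leq M$. Let $h$ be the largest price at most $T-1$ such that $D>0$ on $\{L,\dots,h\}$. Then $h\geq M$.

\begin{lemma}[Undercutting]\label{lem:descent}
Every solution of~\eqref{eq:system} with $0\leq w<\pi_M$ has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $1\leq m\leq h+1$, $u(m)=F(m-1)$ and $(\sigma^{n-1}u)(m)=F(m-n)$. Also, $U(p)=F(p)$ for $L\leq p\leq h+1$, and $\sigma(m-1\mid m)=1$ for $L<m\leq h+1$.
\item At every state $m>h$ the mover posts at least $h$, and $(\sigma^{n-1}u)(m)\geq F(h-n+1)$.
\item Let $r\in\{h,h+1\}$ with $r<T$. If $F(r+1)<F(h)$, then $\sigma$ never selects a price above $r$, and $\sigma^{n-1}u\leq F(r-n+1)$ at every state.
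\end{enumerate}
\end{lemma}

\begin{corollary}[Undercutting implies cycles]\label{cor:cycle}
In every Edgeworth equilibrium, $U(p)\leq\pi_p$ for all $p\geq0$, and each attempt succeeds with probability at least $w/(\beta\pi_M)>0$. In particular, $w\leq\beta\pi_M$. Every restart state exceeds $M$, and every descent passes through $M,M-1,\dots,L$ before it reaches $0$.
\end{corollary}

The market price therefore returns to both the monopoly price and cost infinitely often, with probability one.

\section{Existence and the number of firms}\label{sec:existence}

\subsection{When does a cycle exist?}

\begin{proposition}[Cycles with any number of firms]\label{prop:existence}
Let $n\geq2$. An Edgeworth equilibrium exists if
\begin{equation}\label{eq:condition}
M>n\qquad\text{and}\qquad\beta\geq\frac{\pi_1}{2\pi_{M-n+1}-\pi_1}.
\end{equation}
In particular, for every $n$ and every $\beta_0\in(0,1)$, all sufficiently fine grids support an Edgeworth equilibrium at every $\beta\in[\beta_0,1)$.
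\end{proposition}

The bound in~\eqref{eq:condition} is below one whenever $M>n$. For two patient firms, three ticks between cost and the monopoly price are enough.

The construction starts from a solution of~\eqref{eq:system} with $w=\beta(\sigma^{n-1}u)(T)$. Let $P$ be one tick above the highest price that $\sigma$ selects, and put
\begin{equation}\label{eq:lambda}
y_j=(\sigma^{j-1}u)(P)\quad(1\leq j\leq n),\qquad
\lambda_j=\frac{y_{j+1}}{y_j}\quad(1\leq j\leq n-1).
\end{equation}
Thus $y_j$ is the net gain from holding place $j$ in a new descent. The strategy has three rules.
\begin{enumerate}[label=(S\arabic*)]
\item If the lowest rival price is $m\geq1$, draw a price from $\sigma(\cdot\mid m)$.
\item Otherwise, let $j\in\{0,\dots,n-2\}$ be the number of prices posted since the most recent nonpositive price. If all $j$ are at least $P$, post $P$ with probability $\lambda_{j+1}$ and $0$ with the remaining probability.
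\item If one of these $j$ prices is below $P$, post $0$.
\end{enumerate}

After the $j$th raise, the attempt succeeds with probability $\lambda_{j+1}\cdots\lambda_{n-1}=y_n/y_{j+1}$. Every raiser therefore expects the same gain $y_n$. No action that forgoes a current sale can do better, at any state. This disposes of deviations that stand aside or wait for a low price to expire. The remaining deviation is to match the lowest rival price. Matching delays the descent but gives up at least half of the current profit. Appendix~\ref{app:construction} shows that if matching is unprofitable at price $1$, it is unprofitable at every price.

\subsection{How many firms can the cycle support?}

\begin{proposition}[The exact threshold for patient firms]\label{prop:threshold}
Suppose $\pi_M>\pi_{M+1}$. An Edgeworth equilibrium exists for all $\beta$ sufficiently close to one if
\[
M>n,\qquad\text{or}\qquad M=n\ \text{ and }\ \pi_M-\pi_{M+1}<\pi_1/2.
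\]
In every other case, no Edgeworth equilibrium exists at any $\beta\in(0,1)$.
\end{proposition}

The last raiser takes place $n$ in the descent. It raises only if the price may still be worth undercutting when its turn comes. A descent could be made longer by starting above the monopoly price. But the first mover accepts a lower current profit only if this improves a later sale of its own. With fewer than $n$ ticks there is no such sale. The descent starts at $M$ and ends before the last raiser can sell. When $M=n$, starting at $M+1$ can give the first mover a second sale at price $1$, and the stated inequality determines whether this is worthwhile.

Proposition~\ref{prop:threshold} concerns the equilibria in Definition~\ref{def:edgeworth}. It does not exclude other equilibria, such as asymmetric ones or those in which firms match a price above cost.

\section{False starts and profits}\label{sec:outcomes}

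\subsection{Why do price increases fail?}

\begin{proposition}[False starts are unavoidable]\label{prop:false}
Fix $n\geq3$ and $\beta\in(0,1)$. On all sufficiently fine grids, every Edgeworth equilibrium has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item After its first price, each descent falls one tick at a time until it reaches $L$.
\item For each $j=1,\dots,n-2$, an attempt that has reached its $j$th raise still fails with positive probability.
\end{enumerate}
\end{proposition}

The last raiser is just willing to accept the worst place in the descent. An earlier raiser holds a strictly better place but, by Lemma~\ref{lem:floor}, has the same value. Its raise must therefore carry a risk of failure. This risk is small on fine grids, where adjacent places have similar values. It can be substantial on coarse grids.

For example, take $n=3$, $\beta=9/10$, and $\pi_p=p(8-p)$ for $0\leq p\leq8$. At $w=135/19$ we have $L=2$ and
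\[
F(2)=\tfrac{93}{19},\quad F(3)=\tfrac{150}{19},\quad F(4)=\tfrac{169}{19},\quad F(5)=\tfrac{123}{10},\quad F(6)=12.
\]
Hence $h=5$, and Lemma~\ref{lem:descent} gives the descent $5,4,3,2,0$. The three places are worth $F(5)$, $F(4)$, and $F(3)$, and $\beta F(3)=w$ as required. Firms raise to $P=6$ with probabilities $\lambda_1\approx0.723$ and $\lambda_2=150/169$. About 11 percent of first raises are not followed.

\subsection{Profits and the distribution of prices}

\begin{proposition}[Profits with many firms]\label{prop:profit}
\textnormal{(a)} In every Edgeworth equilibrium, long-run average industry profit is at least $w$. For every integer $J$ with $1\leq J\leq M/n$,
\begin{equation}\label{eq:bounds}
\frac{J}{J+1}\,\beta\pi_{M+1-Jn}\leq w\leq\beta\pi_M.
\end{equation}
\textnormal{(b)} Fix $\Pi$ and $\beta$, and let $p_\beta\in(c,p^m)$ solve $\Pi(p_\beta)=\beta\Pi^m$. Consider any sequence of markets with $nk\to0$; the number of firms may grow without bound. Edgeworth equilibria eventually exist. For every selection of them, the long-run distribution of the market price, in monetary units, converges weakly to the uniform distribution on $[p_\beta,p^m]$. Average industry profit converges to
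\[
\frac1{p^m-p_\beta}\int_{p_\beta}^{p^m}\Pi(s)\,ds\ \geq\ \frac{1+\beta}{2}\,\Pi^m.
\]
\end{proposition}

With linear demand, the limit is $(2+\beta)\Pi^m/3$. To see why $n$ drops out, consider a firm deciding whether to end a descent. Continuing gives it one period of sales at about the current price in every round. Posting cost forfeits one round and restores a price near $p^m$. The comparison is between $\Pi(s)$ at the current price $s$ and $\beta\Pi^m$. More rivals shorten each firm's selling time under both choices in the same proportion.

\section{Empirical and policy implications}\label{sec:implications}

\paragraph{Compare the number of sellers with the number of ticks.}
In the model, the number of firms alone does not determine whether a market can cycle. Any number can do so on a sufficiently fine grid. A coarser grid, or a smaller monopoly margin, can eliminate every Edgeworth equilibrium without changing the number of sellers.

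\paragraph{Expect some price increases to fail.}
A failed increase need not reflect a cost shock or a broken agreement. With three or more firms it occurs under constant costs, complete information, and no communication.

\paragraph{Do not infer low margins from many sellers.}
While $nk$ remains small, adding a firm has little effect on the distribution of prices in a cycling market. The duration of price commitments matters more. Faster repricing raises $\beta$ and moves the limiting distribution toward the monopoly price.

\section{Conclusion}

Edgeworth cycles are Markov perfect equilibria for any number of firms. Equal values at the floor reduce the game to a one-dimensional undercutting problem, and ratios of values in that problem give the probabilities of raising prices. For patient firms, existence depends on whether the grid leaves room for every firm to sell during a descent. The analysis assumes identical firms, constant cost, and a fixed order of moves. We have not established corresponding results for random revision times or unequal costs.

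\appendix
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\def\theHequation{app.\arabic{equation}}
\def\theHlemma{app.\arabic{lemma}}

\section*{Appendix}

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Result & Proof\\
\midrule
Lemma~\ref{lem:floor}: equal values at the floor & \ref{app:floor}\\
Lemma~\ref{lem:descent}; Corollary~\ref{cor:cycle}: undercutting and cycles & \ref{app:descent}\\
Proposition~\ref{prop:existence}: existence & \ref{app:construction}\\
Proposition~\ref{prop:threshold}: the exact threshold & \ref{app:threshold}\\
Propositions~\ref{prop:false} and~\ref{prop:profit}: false starts and profits & \ref{app:outcomes}\\
\bottomrule
\end{tabular}
\end{center}

\section{Values at the floor: proof of Lemma~\ref{lem:floor}}\label{app:floor}

\paragraph{Step 1: The reduced chain.}
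We use only states and deviations with nonnegative prices. Identify a high state with its lowest price $m$. Identify a floor state with the list $z$ of raises since the most recent $0$. Its length $|z|$ is at most $n-2$, and $\varnothing$ denotes the empty list. The transitions are as follows.
\begin{itemize}
\item Posting $0$ leads to $\varnothing$.
\item Posting $p\in\{1,\dots,m-1\}$ at the high state $m$ leads to the high state $p$.
\item Posting $p\geq1$ at $z$ appends $p$ to $z$ if $|z|<n-2$. If $|z|=n-2$, it leads to the high state given by the lowest of $p$ and the entries of $z$.
\end{itemize}
By Definition~\ref{def:edgeworth}, equilibrium play is a finite Markov chain on these reduced states. Let $K$ be its transition operator.

A firm earns nothing when a rival moves: either the rival strictly undercuts all other firms, or the market price is $0$. The mover's value $V$ therefore depends only on the reduced state, and
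\begin{equation}\label{eq:bellman}
V=\varphi+\beta K^nV,
\end{equation}
where $\varphi$ is the mover's expected current profit. At floor states $\varphi=0$.

Posting $0$ yields $W:=\beta(K^{n-1}V)(\varnothing)$ at every state, so $V\geq W$. Also, $V$ is nondecreasing on high states, because the mover at $m>p$ can use $\sigma(\cdot\mid p)$ and obtain $V(p)$.

\paragraph{Step 2: Every floor state has value $W$.}
For a floor state $z\neq\varnothing$, let $V^-(z)$ be the value of the state obtained by deleting the newest raise from $z$. Put $V^-(\varnothing)=W$. Then
\[
V^-(z)\geq\beta(K^{n-1}V)(z).
\]
For $z=\varnothing$ this is the definition of $W$. Otherwise it holds because the preceding mover can post the deleted raise.

Let $\theta=\max_z[V(z)-V^-(z)]$. Suppose $\theta>0$, and let $z$ attain the maximum. Then $V(z)>W$, so the mover at $z$ raises with probability one. Starting from $z$, the state $n-1$ periods later is therefore not a floor state of length $n-2$: such a state would require the mover at $z$ to have posted $0$.

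At any state $s$ other than a floor state of length $n-2$, every equilibrium successor $s'$ satisfies $V(s')-V(s)\leq\theta$. If $s'=\varnothing$, use $V(s)\geq W=V^-(\varnothing)$. If $s'$ appends a raise to $s$, use $V(s)=V^-(s')$. If both states are high, use monotonicity. Consequently,
\[
\theta=V(z)-V^-(z)\leq\beta\big(K^{n-1}(KV-V)\big)(z)\leq\beta\theta,
\]
a contradiction. Thus $V(z)\leq V^-(z)$ for all $z$. Induction on $|z|$ gives $V(z)\leq W$, and hence equality.

\paragraph{Step 3: The undercutting problem.}
Put $w=(1-\beta)W$, $u(m)=V(m)-W$ for $m\geq1$, and $u(0)=0$. Suppose a firm leaves the next mover at the high state $m$. If any of the next $n-1$ movers posts $0$, that price is still in force at the firm's next turn, and the firm's value is $W$. Otherwise all of them undercut according to $\sigma$. The firm's discounted continuation value is therefore
\begin{equation}\label{eq:continuation}
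\beta\big[W+(\sigma^{n-1}u)(m)\big]=W-w+\beta(\sigma^{n-1}u)(m).
\end{equation}
It follows that undercutting to any $p\geq0$ yields $W+U(p)$. Optimality gives~\eqref{eq:system}.

\paragraph{Step 4: The remaining conditions.}
Consider a state in which exactly one rival charges $1$ and any others charge $T$. The mover's value is $W+u(1)=W$. Matching yields $\pi_1/2+W-w$, by~\eqref{eq:continuation}. Hence $w\geq\pi_1/2$.

At the floor state consisting of $n-2$ raises to $T$, posting $m\geq1$ leads to the high state $m$. Its payoff~\eqref{eq:continuation} cannot exceed $W$. This proves~\eqref{eq:necessary}.

Finally, a firm that posts $0$ ($j=0$) or makes an equilibrium $j$th raise has payoff $W$ and earns nothing before its next turn. If the attempt fails, it next moves at a floor state. If the attempt succeeds with restart state $m$, then $j$ rivals move before its turn, and its expected value is $W+(\sigma^ju)(m)$. Equating $W$ to $\beta$ times its expected next value gives~\eqref{eq:indifference}.\hfill$\square$

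\section{The undercutting phase}\label{app:descent}

\subsection{Proof of Lemma~\ref{lem:descent}}

(a) The quantity $(\sigma^{n-1}u)(p)$ involves $u$ only at prices below $p$. Since $\pi_p\leq w$ for $p<L$, induction gives $u(m)=0$ for $m\leq L$. Both formulas in the first sentence of (a) therefore hold for $m\leq L$.

Let $L\leq m\leq h+1$. Suppose that $u(m')=F(m'-1)$ for $1\leq m'\leq m$, and that cuts are one tick at all states in $(L,m]$. If $m-n+1\geq L$, then $n-1$ moves from $m$ lead to $m-n+1$, where $u=F(m-n)$. Otherwise they lead to a state below $L$, where $u=0=F(m-n)$. In both cases
\[
(\sigma^{n-1}u)(m)=F(m-n),\qquad U(m)=g_m+\beta F(m-n)=F(m).
\]
If $m\leq h$, then $U(m)>F(m-1)=u(m)$. So $m$ is the unique best price at state $m+1$, and $u(m+1)=F(m)$. This completes the induction.

(b) By (a), $U(h)>U(p)$ for all $p<h$. The mover at any state above $h$ thus posts at least $h$. If $h-n+1<L$, the stated lower bound is zero and holds trivially. Otherwise, since cuts from $(L,h]$ are one tick, the state after $n-1$ moves is at least $h-n+2$. The bound follows from monotonicity of $u$ and $u(h-n+2)=F(h-n+1)$.

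(c) Suppose the mover at a state $p$ posts at most $r$. After $n-1$ moves the state is at most $\max\{r-n+2,0\}\leq h+1$. By (a),
\begin{equation}\label{eq:upper}
(\sigma^{n-1}u)(p)\leq F(r-n+1).
\end{equation}
The supposition holds for all $p\leq r+1$. If it holds at some $p\geq r+1$, then $\pi_p\leq\pi_{r+1}$ gives
\[
U(p)\leq g_{r+1}+\beta F(r+1-n)=F(r+1)<F(h)=U(h).
\]
So $p$ is never selected. Induction on $p$ shows that no price above $r$ is selected and that~\eqref{eq:upper} holds everywhere.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:cycle}}

The second inequality in~\eqref{eq:necessary} gives $U(p)\leq\pi_p$, and hence $u\leq\pi_M$. Let $q$ be the probability that an attempt succeeds. Equation~\eqref{eq:indifference} with $j=0$ gives $0<w\leq\beta q\pi_M$. In particular $w<\pi_M$, so Lemma~\ref{lem:descent} applies. Part (b) of that lemma and~\eqref{eq:necessary} give
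\begin{equation}\label{eq:lower}
w\geq\beta(\sigma^{n-1}u)(T)\geq\beta F(h-n+1)\geq\beta F(M-n+1).
\end{equation}
A restart state $m$ satisfies $\beta(\sigma^{n-1}u)(m)=w$, by~\eqref{eq:indifference} with $j=n-1$. If $m\leq M$, this says $\beta F(m-n)=w>0$. Then $L\leq m-n<M-n+1$, so $F(m-n)<F(M-n+1)$, contradicting~\eqref{eq:lower}. Thus $m>M$. Parts (a) and (b) of Lemma~\ref{lem:descent} give the stated path.\hfill$\square$

\section{Construction: proof of Proposition~\ref{prop:existence}}\label{app:construction}

\begin{lemma}\label{lem:construction}
For every $n\geq2$ and $\beta\in(0,1)$, there are $w\in[0,\pi_M)$ and a solution $(\sigma,u)$ of~\eqref{eq:system} with two properties. First, $w=\beta(\sigma^{n-1}u)(T)$. Second, if $w\geq\pi_1/2$, then \textnormal{(S1)--(S3)} is an Edgeworth equilibrium.
\end{lemma}

\paragraph{Step 1: A fixed point.}
Take $w\in[0,\pi_M]$ and $a\in[0,1]^{T-1}$. Let $\epsilon_p$ be the point mass at $p$, and define
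\begin{equation}\label{eq:skip}
\sigma(\cdot\mid0)=\sigma(\cdot\mid1)=\epsilon_0,\qquad
\sigma(\cdot\mid p+1)=a_p\epsilon_p+(1-a_p)\sigma(\cdot\mid p)\quad(1\leq p<T).
\end{equation}
Define $U$ and $u$ recursively by the equations in~\eqref{eq:system}, without yet requiring $\sigma$ to be optimal. Put $d=U-u$, so that $d(0)=0$. All these quantities are continuous in $(w,a)$. By Brouwer's theorem, the map
\[
w\mapsto\min\{\pi_M,\ \beta(\sigma^{n-1}u)(T)\},\qquad
a_p\mapsto\min\{1,\max\{0,\ a_p+d(p)\}\}
\]
has a fixed point. Fix one. It has $a_p=1$ when $d(p)>0$ and $a_p=0$ when $d(p)<0$.

If $a_p>0$, then $U(p)=u(p+1)$. If $a_p<1$, then $u(p)=u(p+1)$. Induction in~\eqref{eq:skip} shows that each $\sigma(\cdot\mid m)$ is supported on maximizers. Thus $(\sigma,u)$ solves~\eqref{eq:system}.

If $w=\pi_M$, induction gives $u\equiv0$, and the map sends $w$ to $0$. Hence $w<\pi_M$, and so $w=\beta(\sigma^{n-1}u)(T)$. Lemma~\ref{lem:descent} applies, and~\eqref{eq:lower} holds for this solution as well.

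\paragraph{Step 2: A higher state gives a higher continuation value.}
Optimality gives $u=\sigma U$, so $u-\sigma u=\sigma d$. Also, $d\geq0$ at every price that $\sigma$ selects. For $1\leq p<T$, equation~\eqref{eq:skip} yields
\begin{equation}\label{eq:increment}
\begin{aligned}
(\sigma^{n-1}u)(p+1)-(\sigma^{n-1}u)(p)
&=a_p\big[(\sigma^{n-2}u)(p)-(\sigma^{n-1}u)(p)\big]\\
&=a_p(\sigma^{n-1}d)(p)\geq0.
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{eq:cap}
\beta(\sigma^{n-1}u)(p)\leq w\quad\text{and}\quad U(p)\leq\pi_p\qquad(1\leq p\leq T).
\end{equation}

\paragraph{Step 3: The gain from matching.}
From now on assume $w\geq\pi_1/2$. We show that
\begin{equation}\label{eq:match}
d(p)\leq\pi_p/2\qquad(1\leq p\leq T).
\end{equation}
For $p<L$, $d(p)=\pi_p-w\leq0$. For $L\leq p\leq M$, Lemma~\ref{lem:descent} gives
\[
d(p)=D(p)=(g_p-g_{p-1})+\beta D(p-n),\qquad g_p-g_{p-1}\leq\pi_p-\pi_{p-1}.
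\]
Suppose first that $p-n<L$, so $D(p-n)=0$. If $p=1$, then $d(1)=\pi_1-w\leq\pi_1/2$. If $p\geq2$, concavity gives $d(p)\leq\pi_p/p\leq\pi_p/2$. Suppose next that $p-n\geq L$. Concavity, induction, and $n\geq2$ give
\[
d(p)\leq\frac{\pi_p-\pi_{p-n}}{n}+\frac{\pi_{p-n}}2\leq\frac{\pi_p}2.
\]

For $p>M$ we combine two bounds. The first is
\begin{equation}\label{eq:first}
d(p)\leq\pi_M-w\qquad\text{for all }p.
\end{equation}
It is clear for $p<L$. For $L\leq p\leq M$, $D(p)$ is at most the sum of all increments of $g$ up to $p$, which is $g_p\leq\pi_M-w$. For $M\leq p<T$, use $u(p+1)\geq U(p)$ and~\eqref{eq:increment}:
\[
d(p+1)\leq U(p+1)-U(p)=\pi_{p+1}-\pi_p+\beta a_p(\sigma^{n-1}d)(p)\leq\max_{0\leq p'<p}d(p').
\]
This proves~\eqref{eq:first} by induction. For the second bound, let $p>M$. Then $u(p)\geq U(M)\geq\pi_M-w$, so~\eqref{eq:cap} gives
\[
d(p)\leq\pi_p-(\pi_M-w).
\]
Adding this to~\eqref{eq:first} gives $2d(p)\leq\pi_p$ and proves~\eqref{eq:match}.

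\paragraph{Step 4: The strategy is well defined.}
Since $d(M)>0$, we have $a_M=1$, and so $M<P\leq T$. For $m\geq P$, $\sigma(\cdot\mid m)=\sigma(\cdot\mid P)$. Thus $y_n=(\sigma^{n-1}u)(T)=w/\beta>0$. Since $\sigma u\leq u$, the sequence $y_j$ is nonincreasing. Hence each $\lambda_j$ lies in $(0,1]$. Rules (S1)--(S3) cover every state and satisfy (i) and (ii) of Definition~\ref{def:edgeworth}.

\paragraph{Step 5: Continuation values after any price.}
Extend $u$ by zero to negative prices. Put $W=w/(1-\beta)$, and take $V(x)=W+u(\min_i x_i)$ as the candidate value function. Let a firm post any price $p$ at any state $x$, and let its rivals follow the strategy.

In each of the next $n-1$ periods, either the mover strictly undercuts every other firm or the market price is nonpositive. The firm's profit in those periods is therefore nonpositive, and it is zero if $p\geq0$.

Let $x'=(p,x_1,\dots,x_{n-2})$ be the next mover's state. Let $X$ be the state at the firm's next turn, which consists of the next $n-1$ posted prices. Write $C=\beta\,\E[u(\min_iX_i)]$, so that
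\[
\beta\,\E[V(X)]=W-w+C.
\]
If any of the next $n-1$ movers posts $0$, then $u(\min_iX_i)=0$. There are three cases.
\begin{enumerate}[label=(\arabic*)]
\item Rule (S1) applies at $x'$, with lowest price $m'$. Then $C=\beta(\sigma^{n-1}u)(m')\leq w$ by~\eqref{eq:cap}, with equality if $m'\geq P$.
\item Rule (S2) applies at $x'$, with $j$ raises. With probability $\lambda_{j+1}\cdots\lambda_{n-1}=y_n/y_{j+1}$, the next $n-1-j$ movers all post $P$. The lowest rival price is then $P$, and $j$ moves remain before the firm's turn. Otherwise someone posts $0$. Hence
\[
C=\beta\,\frac{y_n}{y_{j+1}}\,(\sigma^ju)(P)=\beta y_n=w.
\]
\item Rule (S3) applies at $x'$. Then $C=0$.
\end{enumerate}
Thus $C\leq w$ in every case. Any price that earns no positive current profit yields at most $W$.

\paragraph{Step 6: No deviation is profitable.}
Posting $0$ leads to case (2) with $j=0$ and yields exactly $W$ at every state.

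Suppose some rival price is nonpositive. No price earns a positive current profit, so none yields more than $W=V(x)$. Posting $P$ under (S2) leads to case (2) if $j<n-2$, and to case (1) with $m'=P$ if $j=n-2$. It also yields $W$. Every prescribed action is therefore optimal.

Suppose instead that the lowest rival price is $m\geq1$. A price $p\in\{0,\dots,m-1\}$ yields $W+U(p)$. The maximum over these prices is $W+u(m)=V(x)$, and $\sigma(\cdot\mid m)$ attains it. A negative price, or a price above $m$, yields at most $W$. Matching earns at most $\pi_m/2$ in the current period and leads to case (1) with $m'=m$. By~\eqref{eq:match}, it yields at most
\[
W+U(m)-\pi_m/2\leq W+u(m).
\]
So $V$ solves the firm's Bellman equation at every state, and the prescribed actions attain it. Payoffs are bounded and $\beta<1$, so the one-shot deviation principle applies. This proves Lemma~\ref{lem:construction}.\hfill$\square$

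\paragraph{Proof of Proposition~\ref{prop:existence}.}
For the solution in Lemma~\ref{lem:construction}, inequality~\eqref{eq:lower} gives $w\geq\beta(\pi_{M-n+1}-w)$. Under~\eqref{eq:condition},
\[
w\geq\frac{\beta}{1+\beta}\,\pi_{M-n+1}\geq\frac{\pi_1}{2}.
\]
The lemma then gives an Edgeworth equilibrium. As $nk\to0$, we have $\pi_1\to0$ and $\pi_{M-n+1}\to\Pi^m$, and eventually $M>n$. The bound on $\beta$ in~\eqref{eq:condition} therefore tends to zero.\hfill$\square$

\section{The threshold: proof of Proposition~\ref{prop:threshold}}\label{app:threshold}

\paragraph{Existence.}
If $M>n$, then $\pi_{M-n+1}>\pi_1$, so~\eqref{eq:condition} holds for $\beta$ near one.

Let $M=n$ and $\pi_M-\pi_{M+1}<\pi_1/2$. Since $\pi_2>\pi_1$, every $\beta$ near one satisfies
\[
\frac{\beta\pi_1}{2}\geq\pi_M-\pi_{M+1},\qquad \frac{\beta\pi_2}{1+\beta}\geq\frac{\pi_1}2.
\]
Suppose the solution in Lemma~\ref{lem:construction} has $w<\pi_1/2$. Then $L=1$ and
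\[
D(M+1)=\pi_{M+1}-\pi_M+\beta(\pi_1-w)>0.
\]
Since $M+1\leq T-1$, this gives $h\geq M+1$. By~\eqref{eq:lower}, $w\geq\beta F(2)\geq\beta(\pi_2-w)$. Hence $w\geq\pi_1/2$, a contradiction. Lemma~\ref{lem:construction} therefore gives an equilibrium.

\paragraph{Nonexistence.}
Suppose $M<n$, or $M=n$ and $\pi_M-\pi_{M+1}\geq\pi_1/2$. Assume that an Edgeworth equilibrium exists. By Lemma~\ref{lem:floor} and Corollary~\ref{cor:cycle}, $\pi_1/2\leq w<\pi_M$. Since $M+1-n\leq1$, we have $D(M+1-n)=F(M+1-n)$. This quantity is zero if $M<n$. It equals $\max\{\pi_1-w,0\}\leq\pi_1/2$ if $M=n$. In both cases,
\[
D(M+1)=\pi_{M+1}-\pi_M+\beta F(M+1-n)<0.
\]
So $h=M$, and Lemma~\ref{lem:descent}(c) applies with $r=M$. It gives $\sigma^{n-1}u\leq\pi_1/2$ at every state. Attempts succeed with positive probability, so~\eqref{eq:indifference} applies with $j=n-1$. It gives $w\leq\beta\pi_1/2<\pi_1/2$, a contradiction.\hfill$\square$

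\section{False starts and profits}\label{app:outcomes}

\subsection{Proof of Proposition~\ref{prop:false}}

\paragraph{Step 1: The descent is long.}
Let $p_\beta$ be as in Proposition~\ref{prop:profit}. Corollary~\ref{cor:cycle} gives $\pi_{L-1}\leq w\leq\beta\Pi^m$, so $c+(L-1)k\leq p_\beta$. Also, $c+Mk\geq p^m-k$. Hence, in every Edgeworth equilibrium,
\begin{equation}\label{eq:long}
M-L\geq\frac{p^m-p_\beta}{k}-2.
\end{equation}

\paragraph{Step 2: No descent uses a price above $h+1$.}
This is immediate if $h\geq T-2$. Otherwise $D(h+1)\leq0$. Put $\gamma_p=g_{p+1}-2g_p+g_{p-1}$, so that
\[
D(h+2)-D(h+1)=\sum_{i\geq0}\beta^i\gamma_{h+1-in}.
\]
Choose $\eta>0$ with $\Pi''\leq-\eta$. Then $\gamma_p\leq-\eta k^2$ for $L+1\leq p<T$, and $\gamma_p=0$ for $p\leq L-2$. The two remaining terms satisfy
\[
\gamma_{L-1}=\pi_L-w\leq\pi_L-\pi_{L-1}\leq\pi_1,\qquad
\gamma_L\leq\pi_{L+1}-\pi_L\leq\pi_1.
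\]
At most one of them appears in the sum, and it does so with $i\geq(M-L)/n$. Thus
\[
D(h+2)-D(h+1)\leq-\eta k^2+\beta^{(M-L)/n}\,\Pi^m.
\]
By~\eqref{eq:long}, the last term is exponentially small in $1/k$. For all small $k$ we obtain $D(h+2)<0$, and so $F(h+2)<F(h)$. Lemma~\ref{lem:descent}(c) with $r=h+1$ proves the claim. Lemma~\ref{lem:descent}(a) now gives part (a).

\paragraph{Step 3: Earlier raisers bear a risk of failure.}
Let $m$ be a restart state, and let $\xi$ be the first price of the descent from $m$. Then $M\leq\xi\leq h+1$. For small $k$, inequality~\eqref{eq:long} gives $M-n\geq L$. Hence, for $1\leq j\leq n-1$,
\[
(\sigma^ju)(m)=\E[F(\xi-j)],\qquad L\leq\xi-j\leq h.
\]
Since $F$ is strictly increasing on $\{L,\dots,h\}$,
\[
\beta(\sigma^ju)(m)>\beta(\sigma^{n-1}u)(m)=w\qquad(1\leq j\leq n-2).
\]
This holds at every restart state. If an attempt were certain to succeed after its $j$th raise, the left side of~\eqref{eq:indifference} would exceed $w$. This proves part (b).\hfill$\square$

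\subsection{Proof of Proposition~\ref{prop:profit}}

\paragraph{Part (a).}
The reduced chain of Appendix~\ref{app:floor} reaches $\varnothing$ from every state. It therefore has a unique stationary distribution $\mu$, which gives long-run averages from any initial state with nonnegative prices. Industry profit equals the mover's profit in each period. Integrating~\eqref{eq:bellman} against $\mu$ gives
\[
\textstyle\int\varphi\,d\mu=(1-\beta)\int V\,d\mu\geq(1-\beta)W=w.
\]
The upper bound in~\eqref{eq:bounds} is in Corollary~\ref{cor:cycle}. For the lower bound,~\eqref{eq:lower} gives
\[
w\geq\sum_{i=1}^J\beta^i(\pi_{M+1-in}-w)\geq(\pi_{M+1-Jn}-w)\sum_{i=1}^J\beta^i.
\]
Rearrange and use
\[
\frac{\sum_{i=1}^J\beta^i}{\sum_{i=0}^J\beta^i}
=\beta\left(1-\frac{\beta^J}{\sum_{i=0}^J\beta^i}\right)\geq\frac{\beta J}{J+1}.
\]

\paragraph{Part (b).}
The proof of Proposition~\ref{prop:existence} shows that~\eqref{eq:condition} eventually holds when $nk\to0$. For each fixed $J$, $\pi_{M+1-Jn}\to\Pi^m$. Taking this limit in~\eqref{eq:bounds} and then letting $J$ grow gives $w\to\beta\Pi^m$. It follows that $c+Lk\to p_\beta$. By dominated convergence,
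\[
F(M)\to\frac{\Pi^m-\beta\Pi^m}{1-\beta}=\Pi^m.
\]

Divide the path into cycles, each ending when a firm posts $0$ at a high state. After the first, these cycles are independent and identically distributed, because each starts at $\varnothing$. We count the periods in one such cycle.
\begin{itemize}
\item Each of $L,\dots,M$ is the market price exactly once, by Corollary~\ref{cor:cycle}. These periods number $(p^m-p_\beta+o(1))/k$.
\item A price $p>M$ in a descent satisfies $\pi_p\geq U(p)\geq F(M)$. Since $F(M)\to\Pi^m$, all such prices converge uniformly to $p^m$ in monetary units. They number $o(1/k)$.
\item A price $1\leq p<L$ in a descent satisfies $0\leq U(p)=\pi_p-w\leq0$. There is at most one such price.
\item In all other periods the market price is cost. Each attempt occupies at most $n-1$ further periods and succeeds with probability $q\geq w/(\beta\pi_M)\to1$. The expected number of these periods is at most $1+(n-1)/q=o(1/k)$.
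\end{itemize}
Long-run frequencies equal expected counts per cycle divided by expected cycle length. All but a vanishing fraction of periods are therefore spread evenly over $c+Lk,\dots,c+Mk$. This gives weak convergence to the uniform distribution on $[p_\beta,p^m]$, and continuity of $\Pi$ gives the limit of average profit. By concavity, the mean of $\Pi$ on this interval is at least the mean of its endpoint values, which is $(1+\beta)\Pi^m/2$.\hfill$\square$

\begin{thebibliography}{}

\bibitem[Castanias and Johnson(1993)]{castanias}
Castanias, R. and Johnson, H. (1993).
Gas wars: Retail gasoline price fluctuations.
\emph{Review of Economics and Statistics}, 75(1):171--174.

\bibitem[Doyle et~al.(2010)]{doyle}
Doyle, J., Muehlegger, E., and Samphantharak, K. (2010).
Edgeworth cycles revisited.
\emph{Energy Economics}, 32(3):651--660.

\bibitem[Eckert(2003)]{eckert}
Eckert, A. (2003).
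Retail price cycles and the presence of small firms.
\emph{International Journal of Industrial Organization}, 21(2):151--170.

\bibitem[Edgeworth(1925)]{edgeworth}
Edgeworth, F.~Y. (1925).
The pure theory of monopoly.
In \emph{Papers Relating to Political Economy}, volume~1, pages 111--142. Macmillan, London.

\bibitem[Fink(1964)]{fink}
Fink, A.~M. (1964).
Equilibrium in a stochastic $n$-person game.
\emph{Journal of Science of the Hiroshima University, Series A-I}, 28(1):89--93.

\bibitem[Holt et~al.(2022)]{holt}
Holt, T., Igami, M., and Scheidegger, S. (2022).
Detecting Edgeworth cycles.
arXiv:2111.03434.

\bibitem[Klein(2021)]{klein}
Klein, T. (2021).
Autonomous algorithmic collusion: Q-learning under sequential pricing.
\emph{RAND Journal of Economics}, 52(3):538--558.

\bibitem[Maskin and Tirole(1988)]{mt}
Maskin, E. and Tirole, J. (1988).
A theory of dynamic oligopoly, II: Price competition, kinked demand curves, and Edgeworth cycles.
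\emph{Econometrica}, 56(3):571--599.

\bibitem[Noel(2007)]{noel2007}
Noel, M.~D. (2007).
Edgeworth price cycles: Evidence from the Toronto retail gasoline market.
\emph{Journal of Industrial Economics}, 55(1):69--92.

\bibitem[Noel(2008)]{noel2008}
Noel, M.~D. (2008).
Edgeworth price cycles and focal prices: Computational dynamic Markov equilibria.
\emph{Journal of Economics \& Management Strategy}, 17(2):345--377.

\bibitem[Wang(2009)]{wang}
Wang, Z. (2009).
(Mixed) strategy in oligopoly pricing: Evidence from gasoline price cycles before and under a timing regulation.
\emph{Journal of Political Economy}, 117(6):987--1030.

\end{thebibliography}
\end{document}
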